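# A short proof of the strong law for randomized urn models with irreducible and reducible replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2022) proved that the normalized composition of a generalized Friedman urn approaches the leading eigenvectors of the mean replacement matrix almost surely, assuming only a first moment. The replacements may be unbalanced, reducible and of either sign. We give a short proof of this theorem in its full generality, with no differential equation, stochastic approximation theorem or branching process. Suitably normalized, the cumulative drawing probabilities obey a linear recursion with a small error, and the theorem follows by cancelling the factors of a minimal polynomial. The same recursion covers non-homogeneous replacement and gives convergence to a random point under an $L\log L$ condition. A separate argument shows that, for nonnegative replacements, the random weights of this point have a density, as Zhang conjectured.

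## 1. Introduction

The generalized Friedman urn is a basic model of reinforcement, with applications ranging from random trees to adaptive clinical trials. Its state after $n$ draws is a row vector $Y_n=(Y_{n,1},\dots,Y_{n,d})$, which lists the amounts of $d$ types of ball. If the $n$th draw has type $k$, let $X_n$ be the $k$th unit row vector, and add the $k$th row of a random matrix $D_n$ to the urn. Thus
$$Y_n=Y_{n-1}+X_nD_n. \tag{1.1}$$
For i.i.d. replacements with mean $H$, one expects $Y_n/n$ to approach a leading left eigenvector of $H$.

Athreya and Karlin (1968) and Athreya and Ney (1972) proved this for nonnegative integer replacements with primitive mean, using a branching process and an $L\log L$ condition. For irreducible branching processes, the type proportions are known to converge under a first moment alone [Kurtz et al., 1997; Georgii and Baake, 2003]. Zhang (2022, Theorem 2.1) obtained the strong law under a first moment for real replacements of either sign, allowing $H$ to be reducible. That proof interpolates a stochastic approximation algorithm, extracts limiting paths by equicontinuity, and classifies the solutions of a nonlinear differential equation that stay in a compact set for all real times. Gangopadhyay and Maulik (2022) independently gave a simpler proof for nonnegative, irreducible replacements. It rests on the Kushner–Clark theorem and on a uniqueness theorem for a Lotka–Volterra equation.

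The purpose of this paper is to prove the whole of Zhang's theorem without these tools. We work with the sum $A_n$ of the first $n$ vectors of drawing probabilities. Probability is needed only to show that the vector of draw counts is $A_n+o(n)$ and that
$$Y_n=A_nH+o(n).$$
Let $Hu=\lambda u$ with $u>0$. Then $x_n=A_n/(A_nu)$ satisfies
$$x_{n+1}=x_n+\gamma_nx_n(H/\lambda-I)+o(1/n),\qquad \gamma_n\asymp 1/n. \tag{1.2}$$
Using $A_n$ in place of $Y_n$ makes the error small at every step, so there is no noise left to average. Dividing by $A_nu$ makes the drift linear, even for an unbalanced urn. A scalar inequality then finishes the proof.

The ingredients have precedents. Eigenvector projections are a standard tool for balanced urns [Bai and Hu, 2005; Dasgupta and Maulik, 2011], and weighting by $u$ is the usual Doob transform. Gangopadhyay and Maulik (2022) use a random normalization, and Mailler and Villemonais (2020) study urns through the occupation measure of the draws. The scalar inequality is a form of a lemma of Chung (1954). Our control of negative coordinates and our proof of the converse adapt arguments of Zhang (2022). The contribution here is the reduction to (1.2) and its elementary solution. No result of Zhang (2022) is assumed.

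Section 2 states the strong law, its converse and its refinement for reducible replacement. Section 3 treats non-homogeneous replacement, and Section 4 contains the main proofs. The complete proof of the strong law consists of Lemmas 2.1(a) and 4.1(a). We do not revisit Zhang's other results, such as the rates, the weak laws and the example on sharpness of $L\log L$.

## 2. Main results

Write $\alpha(y)=\sum_k y_k$, and let $\|\cdot\|$ be the Euclidean norm of the entries of a vector or matrix. Inequalities, positive parts and minima are taken entrywise. The initial state $Y_0\ge0$, $Y_0\neq0$, is fixed. Later states may have negative coordinates.

Let $\mathscr F_n=\sigma(X_m,D_m:m\le n)$ and $s_n=\alpha(Y_n^+)$. The drawing rule is
$$\mathsf E[X_{n+1}\mid\mathscr F_n]=p_n,\qquad p_n=Y_n^+/s_n\quad\text{if }s_n>0.$$
If $s_n=0$, then $p_n$ is a prescribed probability vector. Put
$$N_n=\sum_{m=1}^nX_m,\qquad A_n=\sum_{m=0}^{n-1}p_m.$$

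**Assumption 2.1.** The matrices $D_n=(D_{k,q}(n))$ are identically distributed, and $D_n$ is independent of $(\mathscr F_{n-1},X_n)$.

**Assumption 2.2.** $\mathsf E\|D_1\|<\infty$. We write $H=\mathsf ED_1$.

**Assumption 2.3.** The off-diagonal entries of $H$ are nonnegative, and $Hu=\lambda u$ for some $\lambda>0$ and some column vector $u>0$.

These are Zhang's assumptions: Step 3 in Section 4 shows that $\lambda$ is automatically the eigenvalue of largest real part. Let
$$S_H=\{v\ge0:\ \alpha(v)=1,\ vH=\lambda v\}.$$

**Theorem 2.1** (Zhang, 2022, Theorem 2.1). *Under Assumptions 2.1–2.3, the distance to $S_H$ of each of*
$$\frac{Y_n}{\lambda n},\qquad \frac{Y_n^+}{\lambda n},\qquad \frac{Y_n^+}{\alpha(Y_n^+)},\qquad \frac{N_n}{n} \tag{2.1}$$
*tends to zero almost surely.*

For irreducible $H$, the Perron–Frobenius theorem says that $S_H$ is a single point $v$.

**Corollary 2.1.** *If in addition $H$ is irreducible, the four sequences in (2.1) converge to $v$ almost surely.*

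The first moment is also necessary. The next statement contains Theorem 2.2(a) and Corollary 2.2 of Zhang (2022).

**Theorem 2.2.** *Suppose that Assumption 2.1 holds, that the entries of $D_1$ have integrable negative parts, and that $Y_n/n$ converges in probability to a finite random vector $V$.*

*(a) If $\mathsf P(V>0)>0$, then Assumption 2.2 holds.*

*(b) Suppose that $D_1$ has nonnegative off-diagonal entries, that the matrix $(\mathsf P(D_{k,q}(1)\ne0))$ is irreducible, and that $\mathsf P(V\ge0,V\ne0)>0$. Then Assumptions 2.2 and 2.3 hold, $H$ is irreducible, and $V=\lambda v$ almost surely.*

To describe the limit in the reducible case, put
$$Q=H/\lambda-I,\qquad P=I+hQ, \tag{2.2}$$
where $h>0$ is small enough that $P\ge0$. Since $Pu=u$, the matrix $(P_{k,q}u_q/u_k)$ is the transition matrix of a finite Markov chain. Let $C_1,\dots,C_\nu$ be its recurrent classes.

Divide the stationary law on $C_j$ entrywise by $u$, and normalize it to a probability vector $v_j$. Then $S_H$ is the simplex with vertices $v_1,\dots,v_\nu$. Multiply the vector of probabilities of absorption in $C_j$ entrywise by $u$, and scale it to a column vector $u_j\ge0$ with $v_ju_j=1$. Then $Hu_j=\lambda u_j$, and $u_j$ is positive on $C_j$ and zero on the other recurrent classes.

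**Theorem 2.3.** *Suppose that Assumptions 2.1–2.3 hold and $\mathsf E[\|D_1\|\log^+\|D_1\|]<\infty$.*

*(a) The sequences in (2.1) converge almost surely to a common random point $V=\sum_j\varpi_jv_j$ of $S_H$.*

*(b) If $D_1\ge0$ and $Y_0>0$, then every $\varpi_j$ is positive almost surely. If also $\nu\ge2$, the law of $(\varpi_1,\dots,\varpi_\nu)$ is equivalent to Lebesgue measure on the probability simplex.*

Zhang (2022, Theorem 2.3) proves convergence and positivity, and excludes atoms of $\varpi_j$ in $[0,1)$ under a second moment. Part (b) confirms the conjecture stated after that theorem, that $L\log L$ suffices and that the weights have densities with full support.

The probabilistic input is the following truncation lemma.

**Lemma 2.1.** *Under Assumption 2.1, let $B_n=f(D_n)$, where $f$ is a matrix-valued Borel function with $\mathsf E\|B_1\|<\infty$. Put*
$$M_n=\sum_{m=1}^nX_mB_m-A_n\mathsf EB_1.$$

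*(a) $M_n=o(n)$ almost surely.*

*(b) If $\mathsf E[\|B_1\|\log^+\|B_1\|]<\infty$, then $\sum_n n^{-2}\max_{m\le n}\|M_m\|<\infty$ almost surely.*

**Proof.** Define $M_n'$ like $M_n$, with $B_m\mathbf 1\{\|B_m\|\le K\}$ in place of $B_m$. It is a martingale with increments bounded by $2K$. With $t(K)=\mathsf E[\|B_1\|\mathbf 1\{\|B_1\|>K\}]$, we have
$$\max_{m\le n}\|M_m-M_m'\|\le\sum_{m=1}^n\|B_m\|\mathbf 1\{\|B_m\|>K\}+n\,t(K).$$

(a) The strong laws for bounded martingale differences and for i.i.d. variables give $\limsup\|M_n\|/n\le2t(K)$ almost surely. Let $K\to\infty$ through the integers.

(b) For each $n$, take $K=n^{1/4}$. Doob's $L^2$ inequality gives
$$\mathsf E\max_{m\le n}\|M_m\|\le4n^{3/4}+2n\,t(n^{1/4}).$$
Divide by $n^2$ and sum, using $\sum_n t(n^{1/4})/n\le\mathsf E[\|B_1\|(1+4\log^+\|B_1\|)]$. $\square$

**Proof of Theorem 2.2.** On the event $G=\{V\ge0,V\ne0\}$, put $\pi=V/\alpha(V)$. On $G$, the bounded vectors $p_n$ converge to $\pi$ in probability, hence in $L^1$. So do their averages $A_n/n$.

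For a positive integer $K$, let $H^{(K)}=\mathsf E[D_1\wedge K]$. Lemma 2.1(a) gives $Y_n\ge A_nH^{(K)}+o(n)$. Therefore, almost surely on $G$,
$$V\ge\pi H^{(K)}\quad\text{for all }K. \tag{2.3}$$

(a) Choose an outcome at which (2.3) holds and $\pi>0$. The entries of $H^{(K)}$ increase with $K$, so (2.3) bounds all of them. Monotone convergence gives the claim.

(b) Suppose that $V_q=0$ at an outcome in $G$ where (2.3) holds. Then $0\ge\sum_{k\ne q}\pi_kH^{(1)}_{k,q}$, so $\mathsf P(D_{k,q}(1)\neq0)=0$ whenever $\pi_k>0$. Thus no edge leaves the support of $\pi$, which contradicts irreducibility. Hence $V>0$ almost surely on $G$.

By (a), $H$ is finite, and it is irreducible. The Perron–Frobenius theorem supplies $u>0$ and a real $\lambda$ with $Hu=\lambda u$. Lemma 2.1(a) gives $\pi H=V=\alpha(V)\pi$ on $G$. Multiplying by $u$ shows that $\lambda=\alpha(V)>0$. Now apply Corollary 2.1, whose proof does not use the present theorem. $\square$

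## 3. Non-homogeneous replacement

We now drop Assumptions 2.1 and 2.2. Suppose that $H_n=\mathsf E[D_n\mid\mathscr F_{n-1}]$ is finite, and put $L_n=\sum_{m\le n}X_m(D_m-H_m)$. The following are the convergence statements of the two non-homogeneous strong laws in Zhang (2022, Section 3).

**Theorem 3.1.** *Let $H$ be a random matrix that satisfies Assumption 2.3 almost surely.*

*(a) If $\sum_{m\le n}\|H_m-H\|=o(n)$ and $L_n=o(n)$ almost surely, then the conclusion of Theorem 2.1 holds.*

*(b) If $\sum_n\|H_n-H\|/n$ and $\sum_n n^{-2}\max_{m\le n}\|L_m\|$ are finite almost surely, then the conclusion of Theorem 2.3(a) holds.*

## 4. Proofs

All the strong laws come from one deterministic lemma.

**Lemma 4.1.** *Let $H$ satisfy Assumption 2.3. Let $Y_n\in\mathbb R^d$, and let $p_n$ be probability vectors with $p_n=Y_n^+/\alpha(Y_n^+)$ whenever $Y_n^+\ne0$. Put*
$$A_n=\sum_{m<n}p_m,\qquad \varepsilon_n=1+\max_{m\le n}\|Y_m-A_mH\|.$$

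*(a) If $\varepsilon_n=o(n)$, then $\operatorname{dist}(A_n/n,S_H)\to0$, and each of $Y_n/(\lambda n)$, $Y_n^+/(\lambda n)$ and $p_n$ equals $A_n/n+o(1)$.*

*(b) If $\sum_n\varepsilon_n/n^2<\infty$, then $\varepsilon_n=o(n)$ and $A_n/n$ converges.*

**Proof.** (a) Note that $p_nu$ and $A_nu/n$ lie between $\min_k u_k$ and $\max_k u_k$.

*Step 1: negative coordinates are negligible.* Since $Y_nu=\lambda A_nu+o(n)$, there is an $n_0$ such that $Y_n^+\neq0$ for all $n\ge n_0$. Fix $k$, put $b_n=(A_nH)_k$, and choose $C\ge\|H\|$ with $b_{n_0}\ge-C$. For $n\ge n_0$ there are two cases.

- If $b_n\ge-\varepsilon_n$, then $b_{n+1}\ge-\varepsilon_n-C$.
- If $b_n<-\varepsilon_n$, then $Y_{n,k}<0$. Hence $p_{n,k}=0$ and $b_{n+1}-b_n=\sum_{q\ne k}p_{n,q}H_{q,k}\ge0$.

As $\varepsilon_n$ is nondecreasing, induction gives $b_n\ge-\varepsilon_n-C$. Thus $Y_{n,k}\ge-2\varepsilon_n-C$, and
$$Y_n^+=A_nH+O(\varepsilon_n). \tag{4.1}$$

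*Step 2: the linear recursion.* Put
$$x_n=\frac{A_n}{A_nu},\qquad \gamma_n=\frac{p_nu}{A_{n+1}u}.$$
Then $x_n$ is bounded, and $n\gamma_n$ lies between two positive constants. From $A_{n+1}=A_n+p_n$ we get
$$x_{n+1}=(1-\gamma_n)x_n+\gamma_n\frac{p_n}{p_nu}.$$
By (4.1) and $Hu=\lambda u$,
$$\frac{p_n}{p_nu}=\frac{Y_n^+}{Y_n^+u}=\frac{A_nH+O(\varepsilon_n)}{\lambda A_nu+O(\varepsilon_n)}=\frac{x_nH}{\lambda}+O(\varepsilon_n/n).$$
With $Q=H/\lambda-I$, it follows that
$$x_{n+1}=x_n+\gamma_nx_nQ+O(\varepsilon_n/n^2). \tag{4.2}$$

*Step 3: the minimal polynomial.* The matrix $P=I+hQ$ of (2.2) is nonnegative and fixes $u>0$, so its powers are bounded. Every eigenvalue $\mu$ of $Q$ therefore satisfies $|1+h\mu|\le1$, which forces $\mu=0$ or $\operatorname{Re}\mu<0$. If $Q^2w=0$, then $P^mw=w+mhQw$ is bounded in $m$, so $Qw=0$. Thus $0$ is a simple root of the minimal polynomial of $Q$, and
$$(Q-\mu_1I)\cdots(Q-\mu_rI)\,Q=0,\qquad \operatorname{Re}\mu_i<0, \tag{4.3}$$
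where $r\ge0$ and the $\mu_i$ may repeat.

*Step 4: cancelling the factors.* We claim that, for a column vector $w\in\mathbb C^d$ and $\operatorname{Re}\mu<0$,
$$x_n(Q-\mu I)w\to0\quad\Longrightarrow\quad x_nw\to0. \tag{4.4}$$
Indeed, by (4.2), $z_n=x_nw$ then satisfies
$$z_{n+1}=(1+\mu\gamma_n)z_n+o(1/n).$$
For some $c>0$ and all large $n$, we have $|1+\mu\gamma_n|=1+\gamma_n\operatorname{Re}\mu+O(n^{-2})\le1-c/n$. So for each $\delta>0$ and all large $n$,
$$|z_{n+1}|-\delta\le(1-c/n)(|z_n|-\delta).$$
Since $\sum 1/n=\infty$, iteration gives $\limsup|z_n|\le\delta$. This proves (4.4).

Multiply (4.3) by $x_n$ on the left and by an arbitrary $w$ on the right, and apply (4.4) $r$ times. This gives $x_nQ\to0$, that is,
$$A_nH=\lambda A_n+o(n).$$
Hence every limit point of the probability vectors $A_n/n$ lies in $S_H$, and $\operatorname{dist}(A_n/n,S_H)\to0$. By the hypothesis and (4.1), both $Y_n$ and $Y_n^+$ equal $\lambda A_n+o(n)$. In particular $\alpha(Y_n^+)\sim\lambda n$, so $p_n=A_n/n+o(1)$.

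(b) Monotonicity gives $\varepsilon_n/n\le\sum_{m\ge n}\varepsilon_m/m^2\to0$, so (a) applies. If $w$ is in the range of $Q$, then $x_nw\to0$ by Step 4. If $Qw=0$, then $x_nw$ has summable increments by (4.2). By Step 3, the range and kernel of $Q$ span $\mathbb C^d$. Hence $x_n$ converges. So does $A_n/n=x_n/\alpha(x_n)$, because $\alpha(x_n)\ge1/\max_ku_k$. $\square$

**Proof of Theorem 3.1.** By (1.1),
$$Y_n-A_nH=Y_0+L_n+\sum_{m\le n}X_m(H_m-H)+(N_n-A_n)H.$$
The martingale $N_n-A_n$ has bounded increments, so it is $O(n^{3/4})$ almost surely, by Azuma's inequality and the Borel–Cantelli lemma. Also,
$$\sum_n n^{-2}\sum_{m\le n}\|H_m-H\|\le2\sum_m\|H_m-H\|/m.$$
The two parts of Lemma 4.1 now apply to almost every outcome. $\square$

**Proof of Theorems 2.1 and 2.3(a).** Lemma 2.1(a), with $B_n=D_n$ and with $B_n=I$, gives $Y_n=A_nH+o(n)$ and $N_n=A_n+o(n)$ almost surely. Lemma 4.1(a) then yields Theorem 2.1. Under the $L\log L$ condition, Lemmas 2.1(b) and 4.1(b) yield Theorem 2.3(a). $\square$

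Only the law of the weights in Theorem 2.3(b) remains. We use two standard facts [Hall and Heyde, 1980, Chapter 2].

- (F1) A square-integrable martingale converges almost surely on the event that the conditional variances of its increments are summable.
- (F2) If $\zeta_n\ge0$ are adapted and uniformly bounded, then almost surely $\sum\zeta_n$ and $\sum\mathsf E[\zeta_n\mid\mathscr F_{n-1}]$ are both finite or both infinite.

Zhang (2022) obtains the limit in the next lemma from two supermartingales and a preliminary growth estimate. Counting the draws of each type separately avoids that estimate.

**Lemma 4.2.** *Under the hypotheses of Theorem 2.3(a), suppose that $D_1\ge0$. Let $w\ge0$ satisfy $Hw=\lambda w$, and put $W_n=Y_nw$. If $W_0=0$, then $W_n=0$ for all $n$ almost surely. If $W_0>0$, then $\log W_n-\lambda\sum_{m<n}1/s_m$ converges almost surely to a finite limit.*

**Proof.** We have $\mathsf E[W_{n+1}\mid\mathscr F_n]=W_n(1+\lambda/s_n)$, which gives the first claim. Let $W_0>0$. Then $\eta_{n+1}=W_{n+1}/W_n-1$ is nonnegative and has conditional mean $\lambda/s_n$. With $\phi(x)=x\wedge x^2$, we have, for $x\ge0$,
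$$0\le x-\log(1+x)\le\phi(x),\qquad \log^2(1+x)\le\phi(x).$$
Apply (F1) to the martingale part of $\sum\log(1+\eta_{n+1})$. By these inequalities, it suffices to prove
$$\sum_n\mathsf E[\phi(\eta_{n+1})\mid\mathscr F_n]=\sum_k\sum_np_{n,k}\,g_k(W_n)<\infty\quad\text{a.s.},$$
where $g_k(t)=\mathsf E\phi(\xi_k/t)$ and $\xi_k=(D_1w)_k$. Since $g_k(W_n)\le g_k(W_0)<\infty$, (F2) allows us to replace $p_{n,k}$ by $X_{n+1,k}$.

Fix $k$. We may assume $\mathsf E\xi_k>0$, since otherwise $g_k=0$. By Assumption 2.1, the amounts added to $W$ at successive draws of type $k$ form an i.i.d. sequence of copies of $\xi_k$, or an initial segment of one. By the strong law and $W_0>0$, there is a random $c>0$ such that $W\ge ci$ just before the $i$th such draw. Hence
$$\sum_nX_{n+1,k}\,g_k(W_n)\le\sum_{i\ge1}g_k(ci).$$
The right side is finite for every $c>0$, by the $L\log L$ condition and the bound $\sum_{i\ge1}\phi(x/i)\le x(3+\log^+x)$. $\square$

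**Proof of Theorem 2.3(b).** We use the Athreya–Karlin embedding, in its form for real amounts [see Janson, 2024]. Extracting a density from the first jump time is a classical device for branching processes; compare Chauvin, Mailler and Pouyanne (2015) for urns.

Start the urn from any $y\ge0$, $y\neq0$. Let $e_0,e_1,\dots$ be i.i.d. unit exponential variables, independent of the urn. Put
$$\tau_n=\sum_{m<n}e_m/s_m,\qquad Z(t)=Y_n\quad\text{for }\tau_n\le t<\tau_{n+1}.$$
By Theorem 2.1, $s_n\sim\lambda n$. Given the urn, the terms of $\sum(e_m-1)/s_m$ are independent and centered with summable variances, so the series converges almost surely. In particular $\tau_n\to\infty$ and $\tau_{n+1}-\tau_n\to0$. By Lemma 4.2, the finite limit
$$\Phi_j(y)=\lim_{n\to\infty}e^{-\lambda\tau_n}Y_nu_j=\lim_{t\to\infty}e^{-\lambda t}Z(t)u_j$$
exists almost surely. It is positive if $yu_j>0$, and zero otherwise. For $y=Y_0$, we have $\varpi_j=\lim Y_nu_j/(\lambda n)$ and $\sum_j\varpi_j=1$. Thus
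$$(\varpi_1,\dots,\varpi_\nu)=\Phi(Y_0)/\alpha(\Phi(Y_0)), \tag{4.5}$$
which proves positivity.

The vector $\Phi$ has two further properties.

(i) The Markov process $Z$ adds a copy of row $k$ of $D_1$ at rate $Z_k$. These rates are linear in the state, so the sum of independent copies started from $y$ and $y'$ is a copy started from $y+y'$. Hence $\Phi(y+y')$ is distributed as an independent sum of $\Phi(y)$ and $\Phi(y')$.

(ii) The first limit above gives $\Phi(y)=e^{-\lambda\tau_1}\Psi$, where $\Psi$ is independent of $\tau_1=e_0/\alpha(y)$. The factor $e^{-\lambda\tau_1}$ has a density that is positive on $(0,1)$. Hence $\Phi(y)$ lies in each neighbourhood of $0$ with positive probability. If $yu_j>0$, then $\Phi_j(y)$ has a density, which is positive on $(0,\delta)$ whenever $\mathsf P(\Psi_j>\delta)>0$.

Split $Y_0$ into its restrictions to $C_1,\dots,C_\nu$ and a remainder, which may be zero. The restriction to $C_j$ contributes only to $\Phi_j$. By (i),
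$$\Phi(Y_0)\overset{d}{=}(\chi_1,\dots,\chi_\nu)+R,$$
where $\chi_1,\dots,\chi_\nu$ and the vector $R\ge0$ are independent. By (ii), each $\chi_j$ has a density $f_j$, these densities are positive on a common interval $(0,\delta)$, and $R$ is arbitrarily small with positive probability. Therefore $\Phi(Y_0)$ has the density
$$x\longmapsto\mathsf E\prod_{j=1}^{\nu}f_j(x_j-R_j),$$
and this density is positive on $(0,\delta)^\nu$.

Let $\nu\ge2$. The cone over a null subset of the simplex is null, and the cone over a subset of positive measure meets $(0,\delta)^\nu$ in positive measure. By (4.5), the law of the weights is equivalent to Lebesgue measure on the simplex. $\square$
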